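# A Short Proof that the $(k+2)$-Edge-Connected Components of a $k$-Edge-Connected Digraph Can Be Computed in Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiadis, Kipouridis, Kosinas, Papadopoulos, and Parotsidis [ICALP 2026] gave a randomized algorithm that finds the $(k+2)$-edge-connected components of a $k$-edge-connected digraph in $O(k^2m\sqrt n\log n)$ time. Their proof decomposes the input into auxiliary graphs and then analyzes the structure of minimum cuts in each of them.

We give a short proof that needs neither step. Our algorithm repeatedly reverses $k$ or $k+1$ paths and computes the $2$-edge-connected or the strongly connected components of the result. It has the same one-sided error and runs in $O(k^{3/2}m\sqrt n\log n)$ time. With one subroutine exchanged, it also computes the $(k+3)$-edge-connected components, and hence the $4$-edge-connected components of a general digraph.

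## 1 Introduction

Grouping the vertices of a graph by how many edge failures are needed to separate them is a classical algorithmic task. We first fix the terminology and then review what is known.

Let $G=(V,E)$ be a directed graph (digraph) with $n$ vertices and $m$ edges, possibly with parallel edges and loops. Vertices $u$ and $w$ are *$\ell$-edge-connected* if each has $\ell$ edge-disjoint paths to the other. This is an equivalence relation, and its classes are the *$\ell$-edge-connected components* of $G$. The digraph is *$k$-edge-connected* if it has just one $k$-edge-connected component.

In undirected graphs, the components can be found in linear time for every fixed $\ell$ [10]. In digraphs, this has been achieved for $\ell=1$ [14], $\ell=2$ [7], and $\ell=3$ [6]. For larger constant $\ell$, the $O(mn)$ bound of Nagamochi and Watanabe [12] stood for three decades on sparse graphs. GKKPP [8] recently improved on it for $\ell=k+2$ in $k$-edge-connected digraphs, and for $\ell=4$ in all digraphs.

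### 1.1 Our results

We give a simpler proof of the main theorem of GKKPP [8, Theorem 1]. The proof also lowers the factor $k^2$ in their running time to $k^{3/2}$.

**Theorem 1.** *Given a $k$-edge-connected digraph $G$, where $k\ge1$, and a number $\delta\in(0,1)$, a randomized algorithm computes in $O(k^{3/2}m\sqrt n\log(n/\delta))$ time a partition $\mathcal P$ of $V$ such that:*

- *$\mathcal P$ never separates two $(k+2)$-edge-connected vertices;*
- *with probability at least $1-\delta$, $\mathcal P$ separates all pairs of vertices that are not $(k+2)$-edge-connected.*

Apart from Menger's theorem, the proof quotes only the linear-time algorithms for strongly connected and $2$-edge-connected components. Both are also used as black boxes in [8]. The same argument has the following further consequences.

**Theorem 2.** *With the analogous two guarantees, one can compute:*

- *(a) the $(k+3)$-edge-connected components of a $k$-edge-connected digraph, $k\ge1$, in $O(k^{3/2}m\sqrt n\log(n/\delta))$ time;*
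- *(b) the $4$-edge-connected components of any digraph in $O(n+m\sqrt n\log(n/\delta))$ time;*
- *(c) the $5$-edge-connected components of any digraph in $O(n+mn^{9/10}\log n\,\log(n/\delta))$ time.*

Part (b) is the second main result of [8]. That paper finds $(k+3)$-edge-connected components only within one given $(k+2)$-edge-connected component. It leaves an $o(mn)$ bound for general digraphs open for every $\ell\ge5$.

### 1.2 Related work

The local search that we use goes back to CHILP [3], who detect small cuts by reversing paths. Forster et al. [4] made its cost polynomial in the cut size by choosing the ends of the paths at random. GKPP [9] combined local search with sampling to compute $3$-edge-connected components, and [8] builds on their framework.

For dense graphs, the algebraic algorithm of Akmal and Jin [1] finds all pairwise connectivities up to $\ell$ in $\widetilde O((\ell n)^\omega)$ time. See [2] for recent work on the related problem of testing strong connectivity after edge failures.

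### 1.3 Overview of our techniques

Suppose that a set $S$ with at most $k+1$ outgoing edges contains $u$ but not $w$. We must separate $u$ and $w$, but we do not have to find $S$.

**Reversing paths.** Reversing a path lowers the number of outgoing edges of any set by at most one. It lowers that of $S$ by exactly one if the path starts in $S$ and ends outside it. After $k$ such reversals, $u$ and $w$ are not $2$-edge-connected, whereas every pair that was $(k+2)$-edge-connected still is. So a linear-time computation separates $u$ and $w$.

**Sampling for large sets.** By symmetry, we may assume that $S$ avoids a fixed vertex $s$. If $S$ is large, sampling finds a vertex $v\in S$, and we reverse $k$ paths from $v$ to $s$.

**Local search.** If $S$ is small, we reverse paths from $u$ to random nearby vertices, which are likely to lie outside $S$. Eventually $u$ reaches only a small set $R$, and we compute the components inside $R$.

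### 1.4 Comparison to previous work

We keep the outer framework of [8]: a fixed vertex $s$, runs on $G$ and on its reverse, edge sampling for large sets, and the local search of [4], halted at $s$, for small sets. The differences are as follows.

**No decomposition.** GKKPP compare vertices through a canonical set, the smallest set with $k+1$ outgoing edges that contains the vertex and avoids $s$. For this they need the vertices to be $(k+1)$-edge-connected to $s$. They therefore first build an auxiliary graph for each $(k+1)$-edge-connected component, using Gabow's minset poset [5] and two phases of contractions. We fix an arbitrary separating set for each *pair* of vertices, only in the analysis, and take a union bound over the pairs. If a search gets trapped in a set containing both vertices of the pair, we compute components inside that set.

**No structure of minimum cuts.** For a sampled vertex, GKKPP distinguish two cases. In one they compute the strongly connected components of the Picard–Queyranne graph [13]. In the other they contract a latest minimum cut, compute $2$-edge-connected components after deleting its $k$ edges, and make up to $k$ calls to the first case. These steps are the closest precursors of our Lemma 11. That lemma replaces both cases and also handles the small sets. It uses neither contraction nor submodularity.

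## 2 Technical Overview

This section states the guarantees of our two search procedures and derives Theorem 1 from them. The guarantees are proved in Sections 3–5.

### 2.1 Preliminaries and notation

Let $G=(V,E)$ be $k$-edge-connected, with $k\ge1$ and $n\ge2$, so that $m\ge kn$. We put $K=k+2$ and fix a vertex $s$. The reverse graph $G^R$ is also $k$-edge-connected and has the same $K$-edge-connected components. So everything we prove for $G$ applies to $G^R$.

For a digraph $H$ and a vertex set $X$, let $\mathit{out}_H(X)$ count the edges that leave $X$, and let the *volume* $\mathit{vol}_H(X)$ count the edges with tail in $X$. A set *separates* two vertices if it contains exactly one of them. By Menger's theorem [11], two vertices are $\ell$-edge-connected in $H$ if and only if no set $X$ with $\mathit{out}_H(X)<\ell$ separates them.

**Theorem 3** ([14] for $\ell=1$, [7] for $\ell=2$). *For $\ell\in\{1,2\}$, the $\ell$-edge-connected components of any digraph can be computed deterministically in time linear in its number of vertices and edges.*

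In [7] these components are called *blocks*. Multigraphs are covered by deleting loops and subdividing all other edges.

A partition *separates* two vertices if one of its parts does. We call a partition of $V$ *safe* if it separates no two $K$-edge-connected vertices of $G$. The common refinement of safe partitions is safe.

Our procedures return a partition by listing its parts, possibly omitting one. We can refine a stored partition by a listed part $X$ in $O(|X|)$ time, by moving each vertex of $X$ from its current part to a new twin of that part. Hence the cost of refining is dominated by the cost of the procedures.

### 2.2 Separating vertices through small and large witnesses

**Definition 4 (Witness).** A *witness* for an ordered pair $(u,w)$ in $G$ is a set $S$ with $u\in S$, $w\notin S$, $s\notin S$, and $\mathit{out}_G(S)<K$. We allow $w=s$.

**Lemma 5.** *Any two vertices that are not $K$-edge-connected have, in some order, a witness in $G$ or in $G^R$.*

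*Proof.* Some set $X$ with $\mathit{out}_G(X)<K$ separates them. If $s\notin X$, take $X$ in $G$. Otherwise, take $V\setminus X$ in $G^R$. ∎

The first procedure handles witnesses of small volume. The second handles all witnesses that contain a given vertex.

**Proposition 6.** *For a vertex $u\ne s$ and an integer $\Delta\ge1$, the procedure $\mathtt{LocalSearch}(G,u,\Delta)$ takes $O(k^2\Delta)$ time and always returns a safe partition. If $(u,w)$ has a witness of volume at most $\Delta$, then this partition separates $u$ and $w$ with probability at least $1/2$.*

*Proof.* See Section 5. ∎

**Proposition 7.** *For a vertex $v\ne s$, the procedure $\mathtt{GlobalSearch}(G,v)$ takes $O(km)$ time and returns a safe partition. This partition separates every pair that has a witness containing $v$.*

*Proof.* See Section 4. ∎

### 2.3 Proof of the main theorem

Let $r=\lceil\sqrt{kn}\,\rceil$ and $\Delta=\lceil m/r\rceil$. Since $r\le kn\le m$, we have $\Delta\le 2m/r$.

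**Algorithm 1:** Compute the $K$-edge-connected components of $G$.

```text
1  P ← {V}
2  repeat ⌈log₂(n²/δ)⌉ times                         (one round)
3      for D ∈ {G, G^R}
4          for each vertex u ≠ s
5              refine P by LocalSearch(D, u, Δ)
6          repeat r times
7              v ← the tail of a uniformly random edge of D
8              if v ≠ s, refine P by GlobalSearch(D, v)
9  return P
```

*Proof of Theorem 1.* A round takes $O(n\cdot k^2\Delta+r\cdot km)=O(k^{3/2}m\sqrt n)$ time, which gives the time bound. The output is a common refinement of safe partitions, so it is safe.

Consider two vertices that are not $K$-edge-connected. By Lemma 5, we can name them $u,w$ and fix a witness $S$ for $(u,w)$ in some $D\in\{G,G^R\}$. We claim that each round separates them with probability at least $1/2$.

- If $\mathit{vol}_D(S)\le\Delta$, this follows from Proposition 6.
- Otherwise, each edge sampled from $D$ has its tail in $S$ with probability at least $1/r$. So some sampled tail lies in $S$ with probability at least $1-(1-1/r)^r>1/2$, and then Proposition 7 applies.

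The rounds are independent, so $u$ and $w$ stay together with probability at most $\delta/n^2$. A union bound over all pairs completes the proof. ∎

## 3 Reversing paths

To *reverse* a path is to flip the direction of each of its edges. All our paths are simple, and they may have no edges. We write $[\cdot]$ for the indicator of a condition. The next observation is standard in network flows and underlies the local searches of [3, 4].

**Lemma 8.** *Reversing a path from $a$ to $b$ adds $[b\in X]-[a\in X]$ to both $\mathit{out}(X)$ and $\mathit{vol}(X)$, for every vertex set $X$.*

*Proof.* The number of path edges that enter $X$, minus the number that leave $X$, is $[b\in X]-[a\in X]$. Reversal exchanges these two kinds of edges, which proves the claim for $\mathit{out}$. The tails of the path edges are all path vertices except $b$ before the reversal, and all except $a$ after it. This proves the claim for $\mathit{vol}$. ∎

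A *$j$-reversal* of $G$ is a digraph obtained from $G$ by reversing $j$ paths in turn, each being a path of the current graph.

**Corollary 9.** *Let $H$ be a $j$-reversal of $G$.*

- *(i) Every set $X$ satisfies $\mathit{out}_H(X)\ge\mathit{out}_G(X)-j$. Equality holds if all $j$ paths start in $X$ and end outside $X$.*
- *(ii) If $j<k$, then $H$ is strongly connected.*

*Proof.* For (i), apply Lemma 8 to each path. For (ii), part (i) gives $\mathit{out}_H(X)\ge k-j>0$ whenever $\emptyset\ne X\ne V$. ∎

Both search procedures end with the following operation.

**Definition 10 (Split).** Let $H$ be a $j$-reversal of $G$ with $k\le j<K$, and let $R\subseteq V$ satisfy $\mathit{out}_H(R)=0$. Then $\mathtt{Split}(H,R,j)$ is the partition of $V$ whose parts are the $(K-j)$-edge-connected components of $H[R]$ and, if it is nonempty, the set $V\setminus R$.

**Lemma 11.** *The partition $\mathtt{Split}(H,R,j)$ has the following properties.*

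- *(a) Given $H$ and $R$, it can be computed in $O(|R|+\mathit{vol}_H(R))$ time.*
- *(b) It is safe.*
- *(c) Suppose that $S$ is a witness for $(u,w)$, that $u\in R$, and that all $j$ paths start in $S$ and end outside $S$. Then it separates $u$ and $w$.*

*Proof.* (a) Since $K-j\in\{1,2\}$, we can apply Theorem 3 to $H[R]$. The part $V\setminus R$ is not listed.

(b) Suppose the partition separates $x$ and $y$. Then they are separated by a set $X\subseteq R$ with $\mathit{out}_{H[R]}(X)<K-j$. Indeed, if both lie in $R$, Menger's theorem provides $X$, and otherwise we take $X=R$. No edge of $H$ leaves $R$, so Corollary 9(i) gives
$$\mathit{out}_G(X)\le\mathit{out}_H(X)+j=\mathit{out}_{H[R]}(X)+j<K.$$
Thus $x$ and $y$ are not $K$-edge-connected in $G$.

(c) This is clear if $w\notin R$. Otherwise, $S\cap R$ separates $u$ and $w$ in $H[R]$, and Corollary 9(i) gives
$$\mathit{out}_{H[R]}(S\cap R)\le\mathit{out}_H(S)=\mathit{out}_G(S)-j<K-j.$$
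Thus $u$ and $w$ are not $(K-j)$-edge-connected in $H[R]$. ∎

## 4 Finding partitions induced by the large witnesses

*Proof of Proposition 7.* The procedure $\mathtt{GlobalSearch}(G,v)$ starts with a copy $H$ of $G$. It performs the following step $k$ times: find a path from $v$ to $s$ in $H$, and reverse it. Each of these paths exists by Corollary 9(ii). It then returns $\mathtt{Split}(H,V,k)$.

By Lemma 11(a) and (b), this takes $O(km)$ time and the result is safe. If a witness $S$ contains $v$, then every reversed path starts at $v\in S$ and ends at $s\notin S$. So Lemma 11(c) applies. ∎

## 5 Local search for small witnesses

**Algorithm 2:** $\mathtt{LocalSearch}(G,u,\Delta)$.

```text
1  H ← G;  B ← 2KΔ
2  for j = 0, 1, …, K−1
3      run a breadth-first search from u in H, halting as soon as
           s is discovered or B edges have been scanned
4      if s was discovered:          t ← s
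5      else if B edges were scanned: t ← the tail of a uniformly
                                         random scanned edge
6      else: return Split(H, R, j), where R is the set of
                                         discovered vertices
7      reverse in H the search-tree path from u to t
8  return {V}
```

*Proof of Proposition 6.* We first check that the call in line 6 meets the conditions of Definition 10. At that point $H$ is a $j$-reversal of $G$ with $j<K$. The search has run to completion, so $\mathit{out}_H(R)=0$. Since $u\in R$ and $s\notin R$, the graph $H$ is not strongly connected, and so $j\ge k$ by Corollary 9(ii). Hence the output is always safe, by Lemma 11(b) in line 6 and trivially in line 8.

For the running time, we do not copy $G$. We reverse edges in place in doubly linked adjacency lists, and we undo all changes before returning. Each iteration then costs $O(B)$ time. This includes line 6 by Lemma 11(a), because there $\mathit{vol}_H(R)<B$ and $|R|\le B$. The total is $O(KB)=O(k^2\Delta)$.

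Now let $S$ be a witness for $(u,w)$ with $\mathit{vol}_G(S)\le\Delta$. Every reversed path starts at $u\in S$, so $\mathit{vol}_H(S)\le\Delta$ throughout, by Lemma 8. Line 4 never chooses $t\in S$. Whatever happened earlier, line 5 chooses $t\in S$ with probability at most $\Delta/B=1/(2K)$. Therefore, with probability at least $1/2$, all reversed paths end outside $S$.

In that event the procedure cannot complete $K$ reversals, since Corollary 9(i) would give $\mathit{out}_H(S)=\mathit{out}_G(S)-K<0$. So it returns in line 6, and its output separates $u$ and $w$ by Lemma 11(c). ∎

This completes the proof of Theorem 1.

## 6 Extending to $(k+3)$-edge-connected components and to general digraphs

For Theorem 2 we quote one more result.

**Theorem 12** ([6]). *The $3$-edge-connected components of any digraph can be computed deterministically in linear time.*

*Proof of Theorem 2.* (a) The choice $K=k+2$ was used only to ensure that $K=O(k)$ and that $K-j\le2$ in Lemma 11(a). For $K=k+3$ we have $K-j\le3$, so Lemma 11(a) follows from Theorems 3 and 12. Nothing else changes.

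(b) A path between two vertices of a strongly connected component stays in that component. So we compute the strongly connected components and apply (a) to each one that has at least two vertices, with $k=1$ and error probability $\delta/n$.

(c) As in (b), we may assume that $G$ is strongly connected and $n\ge2$. Put $k=1$ and $K=5$. Add $\lceil m/n\rceil$ loops at every vertex, so that the graph has $m'\le3m$ edges. Loops are never reversed, so $|R|\le\mathit{vol}_H(R)\cdot n/m$ for every reversal $H$ and every set $R$.

Run Algorithm 1 with $r=\lceil n^{2/5}\rceil$, with $\Delta=\lceil m'/r\rceil$, and with three times as many rounds. When $K-j\le3$, implement $\mathtt{Split}$ as in (a). When $K-j=4$, implement it by (b), with error probability $1/2$. Its output is then still safe, and it is exact with probability at least $1/2$. Thus a round separates a given pair that is not $5$-edge-connected with probability at least $1/4$. This suffices because $(3/4)^3<1/2$.

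A global search now costs $O(m\sqrt n\log n)$. In a local search, $H[R]$ has $O(m/n^{2/5})$ edges and hence $O(n^{3/5})$ vertices, so the search costs $O(mn^{-1/10}\log n)$. A round makes $O(n^{2/5})$ global searches and $O(n)$ local searches, and therefore takes $O(mn^{9/10}\log n)$ time. ∎
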